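# Overgroups of elementary classical groups over an extension of the ground ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a finite commutative algebra over a commutative ring $R$, and let $P$ be a nondegenerate symplectic, quadratic or hermitian $S$-module of Witt index at least 5. We prove a sandwich classification of the subgroups of $\operatorname{Aut}_R(P)$ that contain the elementary group of $P$. It applies when $S$ is étale, or projective and generated by one element, and also when $R$ is Noetherian and the fibres of $S$ are principal ideal rings. The degree of $S$ is arbitrary and 2 need not be invertible. The sandwiches are indexed by subalgebras with involution equipped with odd form parameters.

## 1. Introduction

A classical group over an extension $S$ of a commutative ring $R$ becomes a group of $R$-linear transformations when the $S$-structure is forgotten. We determine the overgroups $X$ of its elementary subgroup in the resulting general linear group. The answer is a sandwich classification: each $X$ satisfies
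$$\mathrm{EU}(B,\Delta)\le X\le N\big(\mathrm{EU}(B,\Delta)\big)$$
for exactly one *level* $(B,\Delta)$, consisting of an algebra $B\supseteq S$ and an odd form parameter $\Delta$.

The problem originates in Aschbacher's description of the maximal subgroups of finite classical groups [A]. Vavilov conjectured that over rings the analogous large subgroups still have describable lattices of overgroups; see the account in [G]. Two instances are relevant here. The first is that of block-diagonal subgroups, corresponding to the classes $\mathcal C_1$ and $\mathcal C_2$. It was settled by Borevich and Vavilov [BV] for the general linear group, and by Shchegolev [Sh] for the symplectic group with no assumption on 2. The second is that of classical groups inside the general linear group over the same ring, the class $\mathcal C_8$. It was treated by Vavilov and Petrov [VP, P1].

Much less is known about ring extension subgroups, the class $\mathcal C_3$. For special linear groups over fields the overgroups were found by Li [L]. Over rings, Koibaev [K] and Nhat and Hoi [NH1] computed normalizers in the linear case. Hoi and Nhat [HN] described the overgroups of the elementary linear group for quadratic extensions of a product of fields. For symplectic and orthogonal groups the closest result we know is the computation of normalizers in [NH2]. One obstacle is that the root elements of the small group are far from being transvections of the large one: their rank grows with the degree of $S$.

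Let $S$ be a commutative $R$-algebra with an $R$-linear involution, finitely generated as an $R$-module. Let $P$ be a finitely generated projective $S$-module with a nondegenerate $\lambda$-hermitian form, $\lambda=\pm1$. Suppose that $P$ is the orthogonal sum of $m$ hyperbolic planes and a module $P_0$. Fix an odd form parameter $\Delta_0$ that projects onto $P_0$, and let $\mathrm{EU}(S,\Delta_0)$ be the corresponding elementary group. The definitions are recalled in Section 3. They cover the elementary symplectic, orthogonal and unitary groups.

**Theorem 1.** *Let $m\ge5$, and assume one of the following.*

*(a) $R$ is Noetherian, and $S\otimes_R\kappa(\mathfrak p)$ is a principal ideal ring for every prime $\mathfrak p$ of $R$.*

*(b) $R$ is arbitrary, $S$ is projective over $R$, and $S$ is either étale or generated by one element.*

*Then for every subgroup $X$ with $\mathrm{EU}(S,\Delta_0)\le X\le\operatorname{Aut}_R(P)$ there is a unique level $(B,\Delta)$, with $B\subseteq\operatorname{End}_R(S)\times\operatorname{End}_R(S)^{\mathrm{op}}$, such that*
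$$\mathrm{EU}(B,\Delta)\le X\le N_{\operatorname{Aut}_R(P)}\big(\mathrm{EU}(B,\Delta)\big).$$

For example, this classifies the subgroups between $\mathrm{Ep}(2m,\mathcal O_K)$ and $\mathrm{GL}(2md,\mathbb Z)$ for every number field $K$ of degree $d$. Overgroups inside an ambient symplectic, orthogonal or unitary group over $R$ are included, since these groups lie in $\operatorname{Aut}_R(P)$. The case $S=R$ is the class $\mathcal C_8$. If $S$ is a product of copies of $R$, we obtain the block-diagonal subgroups of [Sh] with blocks of size at least 10, now inside the whole general linear group.

We do not recover the smaller block sizes of [Sh], and we do not claim that the bound on $m$ is optimal. Some condition on the fibres is necessary; see Example 9.4.

Theorem 1 follows from a statement about pairs of algebras. Cyclic pairs are defined in Section 3.

**Theorem 2.** *Let $R$ be Noetherian and $m\ge5$. Let $A\supseteq S$ be a module-finite $R$-algebra with an involution extending that of $S$, such that the pair $S\subseteq A$ is cyclic. Then for every subgroup $X$ with $\mathrm{EU}(S,\Delta_0)\le X\le \mathrm U(P\otimes_SA)$ there is a unique level $(B,\Delta)$, with $B\subseteq A$, such that*
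$$\mathrm{EU}(B,\Delta)\le X\le N_{\mathrm U(P\otimes_S A)}\big(\mathrm{EU}(B,\Delta)\big).$$

The proof compares two systems of matrix units whose root elements lie in $X$, and shows that they determine the same subalgebra. Sections 2 and 3 contain the definitions. In Section 4 we attach a level to a subgroup, and in Section 5 we extract transvections over semilocal rings. Sections 6–8 carry out the comparison in algebras of finite length. Its main step is an induction on the number of vectors fixed by a group element. Section 9 returns to the ring $R$. The treatment of denominators in Section 4 and the injectivity and patching arguments in Section 9 are adapted from [Sh], and go back to Suslin [Su] and Bak [Bak].

## 2. Notations

Algebras are associative unital $R$-algebras, subalgebras contain 1, and involutions are $R$-linear. A $*$-subalgebra or $*$-ideal is one stable under the involution. An idempotent is *full* if it generates the unit ideal. We write $[x,y]=xyx^{-1}y^{-1}$, and $\kappa(\mathfrak p)$ for the residue field of a prime $\mathfrak p$.

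We fix $\lambda=\pm1$ and $m\ge5$. Indices run over $\pm1,\dots,\pm m$. Put $\varepsilon_i=1$ for $i>0$ and $\varepsilon_i=\lambda$ for $i<0$.

We use Bass's lemma [Ba, Lemma 6.4]: if $B$ is semilocal, $\mathfrak l$ is a left ideal and $Bb+\mathfrak l=B$, then $b+\mathfrak l$ contains a unit.

## 3. Preliminaries

**Hermitian modules and frames.** Let $A$ be an algebra with involution $a\mapsto\bar a$. Let $V$ be a finitely generated projective right $A$-module with a nondegenerate form satisfying
$$\langle ua,wb\rangle=\bar a\langle u,w\rangle b,\qquad \langle w,u\rangle=\lambda\overline{\langle u,w\rangle}.$$
Write $w^\dagger=\langle w,\cdot\rangle$. The algebra $\mathcal A=\operatorname{End}_A(V)$ is spanned by the maps $uw^\dagger$, and its adjoint involution is $(uw^\dagger)^*=\lambda wu^\dagger$. Put $\mathrm U(V)=\mathrm U(\mathcal A)=\{g\in\mathcal A^\times: g^*g=1\}$.

Suppose that $V$ contains vectors $e_i$ with $\langle e_i,e_{-i}\rangle=\varepsilon_i$ and all other products zero. We call $H_i=e_iA\oplus e_{-i}A$ the $i$-th *pair*. Then $V=H_1\perp\dots\perp H_m\perp V_0$, and we write $w=\sum e_iw_i+w_0$. Put
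$$e_{ij}=\varepsilon_{-j}e_ie_{-j}^\dagger,\qquad ae_{ij}=\varepsilon_{-j}e_iae_{-j}^\dagger,\qquad \pi_i=e_{ii}+e_{-i,-i}.$$

A *frame* in an algebra with involution $\mathcal A$ is a family $e=(e_{ij})$ of matrix units such that $e_{ij}^*=\varepsilon_i\varepsilon_je_{-j,-i}$ and $e_{11}$ is full. The sum of the $e_{ii}$ need not be 1. Every frame arises as above: take $A=e_{11}\mathcal Ae_{11}$, $V=\mathcal Ae_{11}$, $e_i=e_{i1}$, $\bar a=e_{1,-1}a^*e_{-1,1}$ and $w^\dagger=e_{1,-1}w^*$. Objects attached to a second frame $e'$ carry primes.

**Transvections.** The *Heisenberg group* consists of the pairs $(w,c)\in V\times A$ with $c+\lambda\bar c+\lambda\langle w,w\rangle=0$, under the law
$$(w,c)(w',c')=(w+w',\,c+c'-\lambda\langle w,w'\rangle).$$
For $b\in A$, the *scaling* $(w,c)\mapsto(wb,\bar bcb)$ is an endomorphism of this group. If $\langle u,u\rangle=\langle u,w\rangle=0$, put
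$$\tau(u,w)=uw^\dagger-\lambda wu^\dagger,\qquad T(u,w,c)=1+\tau(u,w)+ucu^\dagger.$$
For fixed $u$, the map $(w,c)\mapsto T(u,w,c)$ is a homomorphism into $\mathrm U(V)$. Also $gT(u,w,c)g^{-1}=T(gu,gw,c)$ for unitary $g$. For $w\perp H_i$ we write $T_i(w,c)=T(e_i,w,c)$.

The *root elements* are $t_{ij}(a)=1+\tau(e_ia,e_j)$, where $i\ne\pm j$. Thus $t_{ij}(a)=t_{ji}(-\lambda\bar a)=T_i(e_j\bar a,0)$. Direct calculation gives
$$[t_{ij}(a),t_{-j,k}(b)]=t_{ik}(\varepsilon_jab)\qquad(|i|,|j|,|k|\text{ distinct}),\tag{1}$$
$$\tau(e_ib,e_k)\,\tau(e_{-k},e_j)=\varepsilon_k\,e_ibe_j^\dagger\qquad(j\ne-i,\ |k|\ne|i|,|j|).\tag{2}$$
By (2), the algebra generated by the root elements on the pairs $H_3,H_4$ contains $e_{33}$ and $e_{-3,-3}$. Finally, for $w\in V_0$ the vector $x=T_i(w,c)e_{-i}$ satisfies
$$(xb,0)=(e_{-i}b,0)\,(\varepsilon_ie_icb,0)\,(-\lambda\varepsilon_iwb,\ \bar bcb).\tag{3}$$

**Levels and elementary groups.** Let $S\subseteq A$ and $V=P\otimes_SA$, and let $B$ be a $*$-subalgebra of $A$ containing $S$. Following Petrov [P2], up to signs, an *odd form parameter* over $B$ is a subgroup $\Delta$ of the Heisenberg group of $P_0\otimes_SB$ that contains all $(0,b-\lambda\bar b)$ and is stable under scaling by $B$. A *level* is a pair $(B,\Delta)$ with $\Delta\supseteq\Delta_0$. The group $\mathrm{EU}(B,\Delta)$ is generated by all $t_{ij}(b)$ with $b\in B$ and all $T_i(w,c)$ with $(w,c)\in\Delta$.

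**Lemma 3.1.** *Let $E=\mathrm{EU}(B,\Delta)$.*

*(a) $E$ is the normal closure in $E$ of its root elements. It is perfect, and it spans $\operatorname{End}_B(P\otimes B)$ additively.*

*(b) If $w\in V_0$ and $T_i(w,c)\in E$, then $(w,c)\in\Delta$.*

*Proof.* With $x$ as in (3) and $|j|\neq|i|$, the element $T_j(x,0)$ is conjugate to a root element under $T_i(w,c)$. So (3) gives the first assertion, and (1) then gives perfectness. The span of $E$ is a ring. It contains all $be_{ij}$ by (2), and hence all $we_j^\dagger$ with $w\in P_0\otimes B$ and their adjoints. This proves (a).

Let $\Lambda$ be the subgroup of the Heisenberg group generated by $\Delta$ and all $(e_jb,0)$, $b\in B$. Commutators of its elements have the form $(0,b-\lambda\bar b)$, so its elements with first component in $V_0$ are exactly those of $\Delta$. Let $E$ act on first components. Each generator of $E$ maps each generator of $\Lambda$ into $\Lambda$; the only case that is not immediate is (3). Hence $T_i(w,c)\in E$ implies $(T_i(w,c)e_{-i},0)\in\Lambda$, and (3) gives (b). ∎

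**Cyclic pairs.** Let $S$ be a commutative subalgebra of a module-finite algebra $A$. We call the pair $S\subseteq A$ *cyclic* if the following holds for every intermediate subalgebra $C$ and every prime $\mathfrak p$: every $S_{\mathfrak p}$-submodule of a simple $C\otimes\kappa(\mathfrak p)$-module is cyclic.

This property passes to intermediate subalgebras, quotients and localizations. It also passes to the diagonal embedding in $A\times A$. Indeed, for a subalgebra of a direct product, the kernels of the two projections have zero product, so every simple module comes from one of the projections.

Put $A_S=\operatorname{End}_R(S)\times\operatorname{End}_R(S)^{\mathrm{op}}$, with the exchange involution, and embed $S$ by $s\mapsto(s,\bar s)$. Projection to the first factor identifies $\mathrm U(P\otimes_SA_S)$ with $\operatorname{Aut}_R(P)$.

**Lemma 3.2.** *Under assumption (a) of Theorem 1, the pair $S\subseteq A_S$ is cyclic.*

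*Proof.* Let $S\subseteq C\subseteq\operatorname{End}_R(S)$, and let $M$ be a simple $C\otimes\kappa(\mathfrak p)$-module. We claim that $M$ is a composition factor of $S\otimes\kappa(\mathfrak p)$. Otherwise some $c\in C_{\mathfrak p}$ acts as 1 on $M$ and as 0 on all these factors. A power of $c$ then maps $S_{\mathfrak p}$ into $\mathfrak pS_{\mathfrak p}$. By the Cayley–Hamilton theorem $c$ is nilpotent modulo $\mathfrak pC_{\mathfrak p}$, which is absurd.

For subalgebras of the opposite algebra, the simple modules are the duals of such factors. It remains to note that the subquotients of a finite-dimensional commutative principal ideal ring, and their duals, are cyclic modules. ∎

## 4. Standard setting and the level of a subgroup

Fix a multiplicative set $\Sigma\subseteq R$, a $\Sigma^{-1}R$-algebra with involution $\mathcal A$, a frame $e$, and a subgroup $Y\le\mathrm U(\mathcal A)$. A statement holds *for deep $r$* if it holds for all $r\in sR$, for some $s\in\Sigma$. Put
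$$\operatorname{Nil}(Y)=\{x\in\mathcal A: x^2=0,\ 1+rx\in Y\text{ for deep }r\}.$$
This set is stable under multiplication by $\Sigma^{-1}R$, under conjugation by $Y$, and under adding two elements whose products in both orders vanish.

Let $\Delta_i$ be the set of pairs $(w,c)$ with $w\perp H_i$ such that $T_i(rw,r^2c)\in Y$ for deep $r$. It is a subgroup of the Heisenberg group, stable under scaling by $\Sigma^{-1}R$.

Throughout this section we assume that $\tau(e_i,e_j)\in\operatorname{Nil}(Y)$ for all $i\ne\pm j$.

**Lemma 4.1.** *Let $|j|,|k|,|l|$ be distinct, and let $u$ be orthogonal to $H_j$, $H_k$ and $H_l$. If $T(u,w,c)\in Y$, then $\tau(u,e_kw_l)\in\operatorname{Nil}(Y)$.*

*Proof.* Choose $s\in\Sigma$ with $t_{j,-l}(s)\in Y$. Root elements on these three pairs fix $u$. Hence the commutator of $t_{j,-l}(s)$ with $T(u,w,c)$ is $T(u,w',c')$ for some $c'$, where $w'=\pm se_jw_l\pm se_{-l}w_{-j}$. Next, $t_{k,-j}(r)w'-w'=\pm rse_kw_l$ is orthogonal to $w'$. Therefore
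$$[t_{k,-j}(r),T(u,w',c')]=T(u,\pm rse_kw_l,0),$$
and this lies in $Y$ for deep $r$. ∎

By (1), the set $B=\{b\in A:\tau(e_ib,e_j)\in\operatorname{Nil}(Y)\}$ does not depend on $i\neq\pm j$ and is a $*$-subalgebra of $A$. Applying Lemma 4.1 with $u=e_i$, we see that the coordinates $w_l$, $l\neq0$, of any $(w,c)\in\Delta_i$ lie in $B$. So $\Delta_i$ is generated by the elements $(e_lb,0)$ with $l\ne\pm i$, $b\in B$, together with its subgroup $\Delta_i^0$ of pairs with $w\in V_0$.

**Lemma 4.2.** *(a) If $(w,c)\in\Delta_i$, $|j|\ne|i|$ and $w\perp H_j$, then $T_i(w,c)$, acting on first components, preserves $\Delta_j$.*

*(b) The group $\Delta=\Delta_i^0$ does not depend on $i$. It is stable under scaling by $B$ and contains all $(0,b-\lambda\bar b)$, $b\in B$. For $(w,c),(w',c')\in\Delta$ we have $c\in B$ and $\langle w,w'\rangle\in B$.*

*Proof.* Choose $s\in\Sigma$ with $h_s=T_i(sw,s^2c)\in Y$. Let $d$ multiply $e_i$ by $s$, multiply $e_{-i}$ by $s^{-1}$, and fix $H_i^\perp$. Then $T_i(w,c)=d^{-1}h_sd$. The element $h_s$ preserves $\Delta_j$ because it lies in $Y$ and fixes $H_j$. The element $d$ preserves the generating set of $\Delta_j$ just described. This proves (a).

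Let $(w,c)\in\Delta_i^0$ and apply (a) to $(e_{-i}b,0)$. By (3) we get $c\in B$ and $(\pm wb,\bar bcb)\in\Delta_j^0$. Applying (a) to $(w',c')$ gives $\langle w,w'\rangle\in B$. Lastly, $(0,b-\lambda\bar b)$ is the commutator of $(e_2b,0)$ and $(e_{-2},0)$ in $\Delta_1$. ∎

The last commutator also shows that $\tau(e_i,e_ib)\in\operatorname{Nil}(Y)$ for $b\in B$. We record one more consequence of (3). For $w\in V_0$ and $|j|\ne|i|$,
$$(w,c)\in\Delta\iff(T_i(w,c)e_{-i},0)\in\Delta_j.\tag{4}$$
In particular, $T_i(w,c)\in Y$ implies $(w,c)\in\Delta$. Similarly, $t_{ij}(b)\in Y$ implies $b\in B$, by (1).

We call $(B,\Delta)$ the *level* of $Y$. Let $L\subseteq V$ be the $B$-module generated by the $e_i$ and the first components of $\Delta$. Then $\langle L,L\rangle\subseteq B$. So the span $\mathcal B$ of the maps $uw^\dagger$, $u,w\in L$, is closed under multiplication and under $*$.

We say that $e$ is a *frame of $Y$* if $1\in\mathcal B$, and we then call $\mathcal B$ its *level algebra*. In this case $L$ is a nondegenerate projective $B$-module, and
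$$\mathcal B=\{x\in\mathcal A:xL\subseteq L\},\qquad e_{11}\mathcal Be_{11}=B.$$
Since $e_{11}$ is full in $\mathcal B$, we have $\mathcal B=\mathcal A$ exactly when $B=A$. Let $G\le\mathrm U(\mathcal B)$ be the group generated by all $T_i(w,c)$ with $(w,c)\in\Delta_i$. It need not lie in $Y$.

**Lemma 4.3.** *Let $e$ be a frame of $Y$ and $h\in G$. Then $heh^{-1}$ is a frame of $Y$, and its level is obtained from that of $e$ by conjugation with $h$. In particular, it has the same level algebra $\mathcal B$ and the same group $G$.*

*Proof.* By induction on word length we may assume that $h=T_1(w,c)$, with $w\in V_0$ or $w\in e_2B$. For $|j|\ge3$ the element $h$ fixes $H_j$ and preserves $\Delta_j$, by Lemma 4.2. So the required inclusions in $\operatorname{Nil}(Y)$ hold for the new root elements having such an index $j$. The others are commutators of these, by (1). Finally, the level of a frame is determined by any one of its groups $\Delta_j$. ∎

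We refer to this operation as a *change of frame*.

**Lemma 4.4.** *If $e$ is a frame of $Y$ and $g\in Y$ fixes one of the pairs pointwise, then $g\in\mathcal B$.*

*Proof.* If $g$ fixes $H_i$, it preserves $\Delta_i$. The projection of $\Delta_i$ is $L\cap H_i^\perp$, so $gL=L$. ∎

## 5. Extraction of transvections

In Sections 5–8, $R$ is Noetherian, $\Sigma=R\setminus\mathfrak p$, and $\mathcal A$ is module-finite over $R_{\mathfrak p}$. All subalgebras are taken over $R_{\mathfrak p}$, so they are semilocal. Let $e$ be a frame of $Y$.

**Lemma 5.1.** *Let $L^\circ$ be the orthogonal complement in $L$ of some of the pairs. Suppose that it contains $n\ge2t$ pairs, and number them $1,\dots,n$. Let $G^\circ\le G$ be generated by the $T_i(w,c)$ with $(w,c)\in\Delta_i$ and $e_i,w\in L^\circ$. Let $M$ be a left $B$-module and $z\in L^\circ\otimes_BM$. Assume that the coordinate module $\{\langle x,z\rangle:x\in L^\circ\}\subseteq M$ is generated by $t$ elements.*

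*Then, for some $h\in G^\circ$, the vector $hz$ lies in the sum of the first $t$ pairs. If $t=1$, $M=B$ and the coordinate module is $B$, we can also make the coordinate $(hz)_1$ invertible.*

*Proof.* Let $v\in M^t$ be a column of generators; in the last case take $v=1$. There are $B$-linear maps $u:B^t\to L^\circ$ and $f:L^\circ\to B^t$ with $z=uv$ and $fuv=v$. Thus $1-fu$ lies in the left ideal $\mathfrak a=\{x\in\mathrm M(t,B):xv=0\}$. We regard $u$ as a matrix whose rows are its coordinates.

The root elements act on the negative rows through the whole elementary group $\mathrm E(n,B)$. Over the semisimple ring $B/\operatorname{rad}B$, the image of a map from a free module of rank $t$ lies in a free summand of rank $t$. As $n\ge2t$, we may therefore assume that the rows $-1,\dots,-t$ lie in the radical.

Let $U$ be the square matrix formed by the rows $1,\dots,t$. If $1\le a\le t$ and $w\in L^\circ$ is orthogonal to $H_1,\dots,H_t$, then $T_a(w,c)$ adds $\langle w,u\rangle$ to row $a$ and changes nothing else modulo the radical. We may also add to $U$ any element of $\mathfrak a$ without changing $z$. The matrices that can be added in these two ways form a left ideal. Together with $U$ and the radical it generates $\mathrm M(t,B)$. By Bass's lemma we can make $U$ invertible.

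Finally, $T_{-a}(w,c)$ adds to $u$ the product of $\pm w$ and row $a$, and otherwise changes only row $-a$. Since $U$ is invertible, such elements clear the component of $u$ orthogonal to $H_1,\dots,H_t$. ∎

An idempotent $\eta\in\mathcal B$ has *width at most $t$* if $\eta=uf$ for some $B$-linear maps $u:B^t\to L$ and $f:L\to B^t$. We may assume that $u=\eta u$ and $f=f\eta$. Then the coordinate module of $u$ is generated by the $t$ rows of $fu$. So, if $2t\le m$, a change of frame puts $\eta V$ inside $H_1+\dots+H_t$. If $\mathcal B$ has finite length, every primitive idempotent has width at most 1, because $e_{11}$ is full.

The next lemma recovers a whole ideal of a second level algebra from a single idempotent.

**Lemma 5.2.** *Let $e'$ be another frame of $Y$, and let $\theta\in B'$ be an idempotent. If $\eta=\theta e'_{11}$ lies in $\mathcal B$ and has width at most 1 there, then $\mathcal B'\eta\mathcal B'\subseteq\mathcal B$.*

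*Proof.* Write $\eta=uf$ with $u=\eta u\in L$. Since $\eta^*\eta=0$, the vector $u$ is isotropic. After a change of the frame $e$, it is orthogonal to $H_2,\dots,H_5$.

Let $(w',c')\in\Delta_1'$ and $z=e_1'\theta w'^\dagger$. We claim that $z\in\mathcal B$. After scaling by an element of $\Sigma$, the group $Y$ contains
$$T_1'(w'\bar\theta,\theta c'\bar\theta)=1+z-z^*+z_1,$$
where $z=\eta z$, $z\eta=z\eta^*=0$ and $z_1=\eta z_1\eta^*$. With respect to $e$, this element has the form $T(u,w,c)$ with $z=uw^\dagger$.

Lemma 4.1 gives $\tau(u,e_3w_l)\in\operatorname{Nil}(Y)$ for $l=\pm2$. These maps annihilate $H_5$, so they lie in $\mathcal B$ by Lemma 4.4. Evaluating them at $e_{-3}$, we find that $ze_{\pm2}\in L$.

Now let $x\in L$ be orthogonal to $u$ and $H_2$, and choose $(x,a)\in\Delta_2$. The element $h=T_2(x,a)$ fixes $u$, so the preceding paragraph also applies to the frame $heh^{-1}$. Thus $z$ maps $he_{-2}=e_{-2}-\lambda x+e_2a$ into $L$, and $zx\in L$. We conclude that $z$ maps $L\cap u^\perp$ into $L$. Since $(1-\eta^*)L\subseteq L\cap u^\perp$ and $z\eta^*=0$, the claim follows.

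We have proved that $\eta\mathcal B'(1-\pi_1')\subseteq\mathcal B$. The same argument applies to $\eta^*$, and taking adjoints gives $(1-\pi_1')\mathcal B'\eta\subseteq\mathcal B$. In particular, the idempotents $\eta_i=\theta e'_{ii}$, $i=2,3$, lie in $\mathcal B$ and are equivalent to $\eta$ there. So the result applies to them as well. Consequently
$$(1-\pi_i')\,\mathcal B'\eta\mathcal B'\,(1-\pi_i')\subseteq\mathcal B\qquad(i=1,2,3).$$
Each Peirce component with respect to $e'$ avoids at least one of the first three pairs. The lemma follows. ∎

Of course the index 1 in Lemma 5.2 can be replaced by any other.

**Corollary 5.3.** *Let $y\in Y$.*

*(a) If $y$ commutes with $e_{33}$, then $y\mathcal By^{-1}\subseteq\mathcal B$.*

*(b) If $y=k\,t_{12}(a)$ with $k\in\mathcal B^\times$ and $a\in A$, then $a\in B$.*

*Proof.* In both cases $ye_{33}y^{-1}$ is an idempotent of $\mathcal B$ of width at most 1. Lemma 5.2 for the frame $yey^{-1}$ gives $y\mathcal By^{-1}\subseteq\mathcal B$. In case (b), conjugation by $t_{12}(a)$ therefore maps $\mathcal B$ into itself. It sends $\tau(e_{-2},e_3)$ to $\tau(e_{-2}+e_1a,e_3)$, so $a\in B$. ∎

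## 6. Over an algebra of finite length

In Sections 6–8 the algebra $\mathcal A$ has finite length over $R_{\mathfrak p}$, and $F=\kappa(\mathfrak p)$. A frame of $Y$ is *admissible* if $B$ contains a commutative subalgebra $S$ such that the pair $S\subseteq A$ is cyclic. Our goal is the following statement.

**Proposition 6.1.** *Any two admissible frames of $Y$ have the same level algebra.*

We first show that root elements which normalize $\mathcal B$ must lie in $\mathcal B$. Let $N$ be the normalizer of $\mathcal B$ in $\mathcal A^\times$, and let $\mathcal M$ be the direct sum of the simple $\mathcal A$-modules, one from each isomorphism class. We use the notation $\operatorname{Nil}$ for subgroups of $\mathcal A^\times$ too.

**Lemma 6.2.** *Let $e$ be admissible and let $e'$ be another frame of $Y$. For distinct $i,j\in\{3,4,5\}$ and $b\in B'$ put*
$$z_{ij}(b)=\lambda\tau(e_i'b,e'_{-j})=be'_{ij}-\bar be'_{-j,-i}.$$
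*If all these elements lie in $\operatorname{Nil}(N)$, then $B'e'_{33}\subseteq\mathcal B$.*

*Proof.* Filter each simple summand of $\mathcal M$ by the powers of $\operatorname{rad}\mathcal B$, and let $\operatorname{gr}\mathcal M$ be the direct sum of the layers. The group $N$ acts on each layer. Every simple $\mathcal B$-module occurs in $\operatorname{gr}\mathcal M$. Let $Z$ be the center of $\mathcal B/\operatorname{rad}\mathcal B$. Let $N_0$ and $N_1$ be the kernels of the actions of $N$ on $Z$ and on $\mathcal B/\operatorname{rad}\mathcal B$, respectively.

*The group $N_0/\mathcal B^\times$ is solvable.* By the Skolem–Noether theorem, $N_0=\mathcal B^\times N_1$. The group $N_1$ acts on each layer $Q$ by $\mathcal B$-endomorphisms. By admissibility, $e_{11}Q$ is a cyclic $S$-module. Hence the ring
$$\operatorname{End}_{\mathcal B}(Q)=\operatorname{End}_B(e_{11}Q)\subseteq\operatorname{End}_S(e_{11}Q)$$
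is commutative. So $[N_1,N_1]$ acts trivially on $\operatorname{gr}\mathcal M$, and its image in $\mathcal A/\operatorname{rad}\mathcal A$ is nilpotent. As $1+\operatorname{rad}\mathcal A$ is also nilpotent, $N_1$ is solvable.

*The elements $z_{ij}(b)$ lie in $\operatorname{Nil}(N_0)$.* Let $k$ be the third index. For a suitable $s\in\Sigma$ and deep $r$, the elements $g_1=1+rz_{ik}(b)$ and $g_2=1+sz_{kj}(1)$ lie in $N$. Their commutator $g=1+rsz_{ij}(b)$ commutes with both of them, and $(g_a-1)(g-1)=0$ for $a=1,2$.

The group $N$ permutes the finite set $\Omega=\operatorname{Hom}_{F\text{-alg}}(Z,\overline F)$, with kernel $N_0$. It permutes accordingly the generalized eigenspaces of $Z$ in $\operatorname{gr}\mathcal M\otimes_F\overline F$, all of which are nonzero. Suppose that $g\omega\ne\omega$ for some $\omega\in\Omega$. Apply the relation $g_ag-g_a-g+1=0$ to a nonzero vector $v$ in the eigenspace of $\omega$. The term $v$ has to cancel, so $g_a\omega=\omega$ or $g_ag\omega=\omega$. Thus $g_1$ and $g_2$ both act on the $\langle g\rangle$-orbit of $\omega$ as powers of $g$. Their commutator $g$ then fixes $\omega$, a contradiction.

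The commutator relation $[1+z_{ik}(a),1+z_{kj}(b)]=1+z_{ij}(ab)$ now shows by induction that each $z_{ij}(b)$ lies in $\operatorname{Nil}(N_0^{(d)})$, for every term $N_0^{(d)}$ of the derived series. Hence $z_{ij}(b)\in\mathcal B$. Finally, $be'_{33}=z_{34}(b)z_{45}(1)z_{54}(1)z_{43}(1)$. ∎

Suppose that Proposition 6.1 is false. Until the end of Section 8, we fix a counterexample $(\mathcal A,Y,e,e')$ with $\mathcal A$ of minimal length. Minimality has two consequences.

**(M1)** If the level algebras of two admissible frames of $Y$ generate a proper subalgebra $\mathcal C$, then they coincide. Indeed, both frames are admissible frames of $Y\cap\mathcal C$ with the same level algebras as before. In particular, $\mathcal B$ and $\mathcal B'$ generate $\mathcal A$.

**(M2)** Let $\mathcal J$ be a nonzero proper $*$-ideal. Then the image of $Y$ in $\mathcal A/\mathcal J$ has level algebra $\mathcal A/\mathcal J$ with respect to the images of both $e$ and $e'$. Indeed, these two level algebras coincide, and they contain the images of $\mathcal B$ and $\mathcal B'$.

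## 7. At the level of a minimal ideal

**Proposition 7.1.** *The algebra $\mathcal A$ has no nonzero proper $*$-ideal.*

*Proof.* Suppose that it has one, and let $\mathcal J$ be a minimal one. Then either $\mathcal J^2=0$, or $\mathcal J$ is a semisimple direct factor of $\mathcal A$. In both cases $\mathcal J$ is annihilated on both sides by a nonzero proper $*$-ideal $\mathcal J^\perp$. Put $J=e_{11}\mathcal Je_{11}$ and $K=Y\cap(1+\mathcal J)$.

*Step 1. If $J\not\subseteq B$, then $K$ is central in $\mathcal A$.*

Let $D\supseteq Y$ be the normalizer of $K$ in $\mathrm U(\mathcal A)$. Conjugation on $\mathcal J$ factors through $\mathcal A/\mathcal J^\perp$. So by (M2), $e$ is a frame of $D$ with level algebra $\mathcal A$. Consider the group
$$\widehat Y=\{(kd,d):k\in K,\ d\in D\}\le\mathrm U(\mathcal A\times\mathcal A)$$
with the diagonal frame. Its level ring contains the diagonal. It therefore equals $\{(a,a'):a-a'\in J_0\}$, where
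$$J_0=\{b:\tau(e_1b,e_2)\in\operatorname{Nil}(K)\}$$
is a $*$-ideal of $A$ contained in $J\cap B$. By minimality $J_0=0$, and the level algebra of $\widehat Y$ is the diagonal.

In this step we allow all changes of frame provided by Lemma 4.3 for $D$. Lemma 4.4 for $\widehat Y$ shows that *an element of $K$ fixing a pair of any such frame is trivial*. Let $k\in K$ and $t=t_{12}(ra)\in D$, where $a\in A$ and $r$ is deep. We show that $[t,k]=1$.

Suppose first that $\mathcal J$ is semisimple. The components of $ke_1$ and $ke_2$ orthogonal to $H_1+H_2$ have coordinate modules contained in $J$, so these modules are cyclic. Apply Lemma 5.1 in the complement of $H_1+H_2$, and then in the complement of $H_1+H_2+H_3$. This puts $ke_1$ and $ke_2$ in $H_1+\dots+H_4$. Then $t$ and $ktk^{-1}$ both fix $H_5$, so $[t,k]=1$.

Suppose next that $\mathcal J^2=0$. Write $[t,k]=1+z$. We have $z=t(k-1)t^{-1}-(k-1)$, so $z$ maps $(H_1+H_2)^\perp$ into $H_1+H_2$. If $t'\in D$ is a root element on the pairs $H_3,H_4$, then $[t',1+z]$ fixes $H_5$ and is trivial. By (2), $z$ commutes with $e_{33}$ and $e_{-3,-3}$. Hence $zH_3=0$, so $1+z$ fixes $H_3$ and is trivial.

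Thus $k$ commutes with the root elements of all the frames under consideration. By (2) and (3) these generate $\mathcal A$.

*Step 2. The group $K$ is central.*

Otherwise $J\subseteq B$, so $\mathcal J\subseteq\mathcal B$. Let $a\in A$. By (M2), $Y$ contains an element $k\,t_{12}(sa)$ with $s\in\Sigma$ and $k\in1+\mathcal J$. Corollary 5.3(b) gives $a\in B$. Hence $\mathcal B=\mathcal A$. By symmetry $\mathcal B'=\mathcal A$, a contradiction.

Nontrivial root elements are not central. It follows that $\mathcal B\cap\mathcal J=\mathcal B'\cap\mathcal J=0$.

*Step 3. Let $y=kx\in Y$, where $k\in1+\mathcal J$ and $x$ commutes with the root elements on the pairs $H_3,H_4$. Then $y\in N$.*

Let $t=1+s\tau\in Y$, with $s\in\Sigma$ and $\tau=\tau(e_{\pm3},e_{\pm4})$. Then $[y,t]=[k,t]\in K$. So $ktk^{-1}=(1+\gamma)t$ with $\gamma\in\mathcal J$ central.

If $\mathcal J$ is semisimple, then $\gamma=0$, because $t$ and $ktk^{-1}$ are unipotent and so $\gamma$ is nilpotent. If $\mathcal J^2=0$, the equation reads $s(k-1)\tau-s\tau(k-1)=\gamma t$. Multiplying on both sides by $e_{55}$ gives $\gamma e_{55}=0$, and again $\gamma=0$.

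By (2), $y$ commutes with $e_{33}$. Corollary 5.3(a) and a comparison of lengths give $y\in N$.

*Step 4. We have $\mathcal A=\mathcal B\oplus\mathcal J=\mathcal B'\oplus\mathcal J$.*

Let $a\in A$. By (M2), $Y$ contains some $y=k\,t_{12}(sa)$ as in Step 2, and $y\in N$ by Step 3. So $t_{12}(sa)$ normalizes $\mathcal B+\mathcal J$. As in Corollary 5.3, this gives $a\in B+J$. The same argument applies to $e'$.

*Step 5.* Let $p:\mathcal A\to\mathcal B$ be the projection along $\mathcal J$. It restricts to an isomorphism $\mathcal B'\to\mathcal B$ of algebras with involution.

Let $\theta_1,\theta_2$ be primitive idempotents of $B'$, and let $b\in\theta_1B'\bar\theta_2$. The element $z=z_{ij}(b)$ of Lemma 6.2 satisfies $z=\eta z\eta^*$, where $\eta=\theta_1e'_{ii}+\theta_2e'_{-j,-j}$. The idempotent $p(\eta)$ has width at most 2. After a change of the frame $e$, its image lies in $H_1+H_2$. Then $p(z)$ commutes with the root elements on $H_3,H_4$, and Step 3 gives $z\in\operatorname{Nil}(N)$.

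Such elements $b$ span $B'$. So Lemma 6.2 applies, and $B'e'_{33}\subseteq\mathcal B$. For a primitive idempotent $\theta\in B'$, the idempotent $\theta e'_{33}=p(\theta e'_{33})$ is primitive in $\mathcal B$. By Lemma 5.2 the ideal it generates in $\mathcal B'$ lies in $\mathcal B$. These ideals add up to $\mathcal B'$. Hence $\mathcal B'\subseteq\mathcal B$, and $\mathcal B=\mathcal A$ by (M1). This contradicts $\mathcal B\cap\mathcal J=0$. ∎

## 8. Over a simple algebra

By Proposition 7.1, $\mathcal A$ is a finite-dimensional $F$-algebra which is either simple or a product of two simple algebras interchanged by the involution. In particular $\mathcal M$ is faithful. The *rank* of $x\in\mathcal A$ is $\dim_Fx\mathcal M$. Let $\rho$ be the least rank of a nonzero idempotent of $\mathcal B$, and let $\mathcal K$ be the ideal of $\mathcal B$ generated by the idempotents of rank $\rho$. We use the same notation, with primes, for other frames.

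**Lemma 8.1.** *Let $e''$ be an admissible frame of $Y$.*

*(a) If $B''e''_{33}\subseteq\mathcal B$, then $\rho\le\rho''$. If moreover $\rho=\rho''$, then $\mathcal K''\subseteq\mathcal K$.*

*(b) If $\mathcal K''=\mathcal K$, then $\mathcal B''=\mathcal B$.*

*Proof.* An idempotent of rank $\rho''$ in $\mathcal B''$ is primitive, so it is equivalent in $\mathcal B''$ to some $\eta=\theta e''_{33}$. This $\eta$ lies in $\mathcal B$, whence $\rho\le\rho''$. If equality holds, $\eta$ is primitive in $\mathcal B$ too. Lemma 5.2 then gives
$$\mathcal B''\eta\mathcal B''=(\mathcal B''\eta)\,\eta\,(\eta\mathcal B'')\subseteq\mathcal B\eta\mathcal B\subseteq\mathcal K.$$

For (b), we may assume by (M1) that $\mathcal B$ and $\mathcal B''$ generate $\mathcal A$. Then $\mathcal K$ is a nonzero ideal of $\mathcal A$. So $\mathcal A=\mathcal K+\mathcal K^*\subseteq\mathcal B\cap\mathcal B''$. ∎

**Lemma 8.2.** *The group $Y$ normalizes $\mathcal B$.*

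*Proof.* For an $F$-subspace $W\subseteq\pi_1\mathcal M$, let $Y_W$ be its pointwise stabilizer in $Y$. If $W=\pi_1\mathcal M$, then $Y_W$ fixes $H_1$, so $Y_W\subseteq\mathcal B^\times\subseteq N$ by Lemma 4.4.

Suppose that $Y\not\subseteq N$. Choose a maximal $W$ with $Y_W\not\subseteq N$, and an element $g\in Y_W\setminus N$. Choose $v\in\pi_1\mathcal M\setminus W$ lying in one simple summand of $\mathcal M$. This summand has the form $L\otimes_BM$, where $M$ is a simple $A$-module.

By admissibility, the coordinate module of $(1-\pi_1)gv$ is cyclic. Lemma 5.1, applied in the complement of $H_1$, gives a change of frame that fixes $H_1$ and puts $gv$ in $(\pi_1+\pi_2)\mathcal M$. Every root element $t\in Y$ on the pairs $H_3,H_4,H_5$ now fixes both $W$ and $gv$. By the maximality of $W$,
$$g^{-1}tg\in Y_{W+Fv}\subseteq N.$$

Thus Lemma 6.2 applies to the frame $e''=g^{-1}eg$, and $B''e''_{33}\subseteq\mathcal B$. Since $\mathcal B''=g^{-1}\mathcal Bg$, we have $\rho''=\rho$ and $\dim\mathcal K''=\dim\mathcal K$. Lemma 8.1 gives first $\mathcal K''=\mathcal K$ and then $\mathcal B''=\mathcal B$. So $g\in N$, a contradiction. ∎

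*Proof of Proposition 6.1.* By Lemma 8.2 and symmetry, $Y$ normalizes both $\mathcal B$ and $\mathcal B'$. Lemma 6.2 gives $B'e'_{33}\subseteq\mathcal B$ and $Be_{33}\subseteq\mathcal B'$. By Lemma 8.1, applied in both directions, $\rho=\rho'$, $\mathcal K=\mathcal K'$ and $\mathcal B=\mathcal B'$. So there is no counterexample. ∎

## 9. Localization

Let $R,A,X$ be as in Theorem 2. Put $V=P\otimes_SA$ and $\mathcal A=\operatorname{End}_A(V)$. We apply Section 4 with $\Sigma=\{1\}$. Since $X\ge\mathrm{EU}(S,\Delta_0)$, we have $L\supseteq P$, so the given frame $e$ is a frame of $X$. Let $(B,\Delta)$ be its level. Then $L=P\otimes_SB$ and $\mathcal B=\operatorname{End}_B(L)$, and $(B,\Delta)$ is a level in the sense of Section 3. Put $E=\mathrm{EU}(B,\Delta)\le X$.

For a prime $\mathfrak p$, let $\varphi:\mathcal A\to\mathcal A_{\mathfrak p}$ be the localization map. Its kernel is finitely generated, so it is annihilated by some $s_0\notin\mathfrak p$. Then $\varphi$ is injective on $s_0\mathcal A$. Put $Y_0=\varphi\big(E\cap(1+s_0\mathcal A)\big)$.

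**Lemma 9.1.** *With $\Sigma=R\setminus\mathfrak p$, the frame $e$ is a frame of both $\varphi(X)$ and $Y_0$. These groups have the same level, and its level algebra is $\mathcal B_{\mathfrak p}$.*

*Proof.* Since $Y_0\le\varphi(X)$, and the level of $Y_0$ contains the image of $(B,\Delta)$, only upper bounds have to be proved.

Suppose that $T=T_1(w,c)=\varphi(x)$ with $x\in X$, where either $w\in(V_0)_{\mathfrak p}$ or $(w,c)=(e_3b,0)$. Choose $s\notin\mathfrak p$ and a vector $v\in V$, orthogonal to $H_2$, whose image is $sTe_{-1}$. For $r\in R$, the elements
$$x\big(1+s_0sr\,\tau(e_2,e_{-1})\big)x^{-1}\qquad\text{and}\qquad1+s_0r\,\tau(e_2,v)$$
lie in $1+s_0\mathcal A$ and have the same image. So they are equal, and $(s_0v,0)$ belongs to the group $\Delta_2$ of $X$.

Consequently $(Te_{-1},0)$ belongs to the group $\Delta_2$ of $Y_0$, and the coordinates of $Te_{-1}$ on the pairs lie in $B_{\mathfrak p}$. In the first case (4) shows that $(w,c)$ lies in the level of $Y_0$. In the second case $b\in B_{\mathfrak p}$. ∎

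**Proposition 9.2.** *The group $X$ normalizes $\mathcal B$.*

*Proof.* Let $g\in X$, and let $\mathcal C$ be the algebra generated by $\mathcal B$ and $g\mathcal Bg^{-1}$. It suffices to prove that $\mathcal C=\mathcal B$. Suppose not, and let $\mathfrak p$ be minimal in the support of $\mathcal C/\mathcal B$. Then $\mathfrak p^n\mathcal C_{\mathfrak p}\subseteq\mathcal B_{\mathfrak p}$ for some $n\geq1$.

Let $Y$ be the image of $X\cap\mathcal C$ in $\mathcal C_{\mathfrak p}$. By Lemma 9.1, applied to $X\cap\mathcal C$, its level algebra is $\mathcal B_{\mathfrak p}$. Let $\overline Y$ be the image of $Y$ in the finite length algebra $\overline{\mathcal C}=\mathcal C_{\mathfrak p}/\mathfrak p^n\mathcal C_{\mathfrak p}$.

The frames $e$ and $geg^{-1}$ induce admissible frames of $\overline Y$, because $S\subseteq A$ is cyclic. By Proposition 6.1 their level algebras coincide. This common algebra contains the images of $\mathcal B$ and $g\mathcal Bg^{-1}$, so it is all of $\overline{\mathcal C}$.

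Hence, for every $a\in e_{11}\mathcal Ce_{11}$, the group $Y$ contains an element $k\,t_{12}(sa)$ with $s\notin\mathfrak p$ and $k\in1+\mathfrak p^n\mathcal C_{\mathfrak p}\subseteq\mathcal B_{\mathfrak p}^\times$. By Corollary 5.3(b), the image of $a$ lies in $B_{\mathfrak p}$. Thus $\mathcal C_{\mathfrak p}=\mathcal B_{\mathfrak p}$, a contradiction. ∎

It remains to take the form parameter into account.

**Proposition 9.3.** *The group $E$ is normal in $X\cap\mathcal B$.*

*Proof.* By Lemma 3.1(a), it is enough to prove that $1+x\in E$ for
$$x=y\,\tau(e_ib,e_j)\,y^{-1},\qquad y\in X\cap\mathcal B,\quad b\in B.$$
The elements $r\in R$ with $1+rRx\subseteq E$ form an ideal. We show that it is not contained in any maximal ideal $\mathfrak p$. Since $\varphi$ is injective on $s_0\mathcal A$, it suffices to prove that $\varphi(x)\in\operatorname{Nil}(Y_0)$.

We work in $\mathcal A_{\mathfrak p}$ with $Y=\varphi(X)$ and omit $\varphi$. The groups $Y$ and $Y_0$ have the same level, and by Lemma 4.3 this remains true after changes of frame.

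Put $u=ye_i$. Then $x=\tau(u,v)$ for some isotropic $v\in L$ orthogonal to $u$. Conjugating $\Delta_i$ by $y$ gives the following property: every coset of $uB$ in $L\cap u^\perp$ contains a vector $w$ such that, for some $c$, we have $T(u,rw,r^2c)\in Y$ for deep $r$.

The coordinate module of $u$ is $B$. By Lemma 5.1 we may assume that $u=e_1\alpha+e_{-1}\gamma$ with $\alpha\in B^\times$. Since $u$ is isotropic, $u\alpha^{-1}=T_{-1}(0,c_0)e_1$ for a suitable $c_0$. Apply the property above to the coset of $e_2\bar\alpha^{-1}$. Lemma 4.1 gives $\tau(u\alpha^{-1},e_3)\in\operatorname{Nil}(Y)$, that is, $(u\alpha^{-1},0)\in\Delta_3$. By (4), $(0,c_0)\in\Delta$. So one more change of frame makes $u=e_1\alpha$.

Now $x=\tau(e_1,w)+\tau(e_1,e_1\beta)$, with $\beta\in B$ and $w$ isotropic and orthogonal to $H_1$. The two summands have zero products. The second lies in $\operatorname{Nil}(Y_0)$, by the remark after Lemma 4.2. As $x\in\operatorname{Nil}(Y)$, the first lies in $\operatorname{Nil}(Y)$, which means that $(w,0)\in\Delta_1$. The levels of $Y$ and $Y_0$ agree, so $x\in\operatorname{Nil}(Y_0)$. ∎

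**Proof of Theorem 2: existence.** Let $g\in X$. By Proposition 9.2, $g$ normalizes $X\cap\mathcal B$. So $E$ and $E'=gEg^{-1}$ are both normal in $X\cap\mathcal B$, and $K=E\cap E'$ is a normal subgroup containing $[E,E']$. Consider
$$\widehat X=\{(kx,x):k\in K,\ x\in E\}\le\mathrm U\big(P\otimes_S(B\times B)\big).$$
Its level ring is $\{(a,a'):a-a'\in J\}$, where $J=\{b\in B:t_{12}(b)\in K\}$ is an ideal of $B$. Let $\mathcal J$ be the corresponding ideal of $\mathcal B$.

The pair $S\subseteq B\times B$ is cyclic, so Proposition 9.2 applies to $\widehat X$. It says that $(k,1)$ normalizes $\{(x,x'):x-x'\in\mathcal J\}$ for every $k\in K$. In other words, $K$ is central modulo $\mathcal J$.

Since $E$ is perfect, the three subgroups lemma shows that $E$ and $E'$ commute modulo $\mathcal J$. Both groups span $\mathcal B$, so $\mathcal B/\mathcal J$ is commutative. This forces $e_{12}\in\mathcal J$, that is, $J=B$. Thus $K$ contains all root elements of $E$, and Lemma 3.1(a) gives $E\le K\le gEg^{-1}$. As $g$ was arbitrary, $X$ normalizes $E$. ∎

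**Proof of Theorem 2: uniqueness.** Suppose that $X$ contains and normalizes $E_1=\mathrm{EU}(B_1,\Delta^{(1)})$. Then $B_1\subseteq B$ and $\Delta^{(1)}\subseteq\Delta$.

For $b\in B$, the element $t_{12}(b)$ normalizes the span of $E_1$. As in Corollary 5.3, this gives $b\in B_1$. For $(w,c)\in\Delta$, conjugating a root element by $T_1(w,c)$ shows that $T_2(T_1(w,c)e_{-1},0)\in E_1$. By (3), $T_2(-\lambda w,c)\in E_1$. Lemma 3.1(b) gives $(w,c)\in\Delta^{(1)}$. ∎

**Proof of Theorem 1.** In case (a), apply Theorem 2 to $A=A_S$, using Lemma 3.2.

In case (b), let $(B,\Delta)$ be the level of $X$. The algebra $S$, its involution, the module $P$, its form and its hyperbolic pairs are defined over a finitely generated subring $R'$ of $R$. We may choose the model $S'$ to be projective over $R'$, and étale or generated by one element, respectively. We may also assume that $P_0'$ is generated by the first components of finitely many elements of $\Delta_0$ defined over $R'$. Let $\Delta'_0$ be the odd form parameter they generate. The fibres of $S'$ are principal ideal rings, so case (a) applies over $R'$.

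Given $g\in X$ and a generator $t$ of $\mathrm{EU}(B,\Delta)$, enlarge $R'$ so that $g^{\pm1}$ and the parameters of $t$ are defined over it. The level $(B',\Delta')$ of $X\cap\operatorname{Aut}_{R'}(P')$ contains these parameters. It is contained in $(B,\Delta)$, by the remark following (4). Hence
$$gtg^{-1}\in\mathrm{EU}(B',\Delta')\le\mathrm{EU}(B,\Delta).$$
The uniqueness argument above did not use that $R$ is Noetherian. ∎

**Example 9.4.** The condition on the fibres cannot be omitted. Let $R=F$ be a field and $S=F\oplus Q$, where $Q^2=0$ and $\dim Q=2m$. Let $P=S^{2m}$ be symplectic. Then $P=F^{2m}\oplus PQ$, and $PQ\cong F^{2m}\otimes F^{2m}$. Let $g$ fix the first summand and interchange the two tensor factors of $PQ$. Put $X=\langle\mathrm{Ep}(2m,S),g\rangle$.

The group $X$ preserves $PQ$ and the set of decomposable tensors in it. So if $\mathrm{EU}(B,\Delta)\le X$, then $B$ acts on $Q$ by scalars. The span of $\mathrm{EU}(B,\Delta)$ therefore acts on $PQ$ as $\mathrm M(2m,F)\otimes1$. This algebra is not normalized by $g$, so $X$ lies in no sandwich.
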